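\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Nms}{N_{MS}}
\newcommand{\Ent}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\ub}{\bar u}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

{\Large\bf\noindent The typical number of metastable and gapped states on
random thin graphs}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract:}
We count the configurations in which every spin has at most $k$ unsatisfied
bonds, for the Ising ferromagnet, antiferromagnet and $\pm J$ spin glass on
random graphs with $N$ sites and fixed connectivity $c$. The usual metastable
states have $k=\lfloor c/2\rfloor$, and smaller $k$ gives gapped states. For
every $c\ge3$ and $1\le k<c$ we prove that one explicit complexity
$\Sigma(c,k)$ governs all three models. If it is positive, the mean number of
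states is asymptotic to an explicit constant times $e^{N\Sigma}$. If it is
negative, a typical sample has no nontrivial states. For all $c$ above an
absolute constant, and all $k$ with $\Sigma>0$, we prove that the annealed
result is also the quenched one: the number of states divided by its mean
converges in law to a positive product over the short loops of the graph. For
these connectivities this establishes the existence threshold and the entropy
conjectured by Behrens, Arpino, Kivva and Zdeborov\'a.

\vskip 0.7cm
\noindent{\bf PACS:} 05.20.-y, 75.10.Nr, 02.10.Ox.

\vskip 0.7cm

\section{Introduction}

A glassy system cooled to zero temperature can come to rest in an exponentially
large number of configurations. Counting them is one of the oldest ways of
describing its energy landscape, and goes back to the work on the
Sherrington--Kirkpatrick (SK) model in \cite{taed,brmo}. Most such counts are
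annealed, meaning that the number of states is averaged before its logarithm is
taken. An average of this kind may be carried by very rare samples. By itself it
does not show that a typical sample has any states of the kind being counted.

Random thin graphs, where every site has exactly $c$ neighbours, allow the
question to be posed at finite connectivity. Dean \cite{dean} found the annealed
complexity of the $\pm J$ spin glass on these graphs. Lef\`evre and Dean
\cite{ld} found that the ferromagnet has the same total annealed complexity,
although the two models differ at low energy. Their result is analytic for
$c\le3$ and numerical for $c>3$. Quenched complexities on random graphs were
then studied by the replica and cavity methods \cite{bs,ppr}. More recently
Behrens, Arpino, Kivva and Zdeborov\'a \cite{bakz} required every spin to have
at least $c-k$ satisfied bonds, for an arbitrary $k$. For the ferromagnet and
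the antiferromagnet these states are the assortative and disassortative
partitions of the graph. They conjectured that nontrivial states exist precisely
when the belief propagation entropy is positive, that this entropy is the
quenched one, and that most states are unmagnetised.

Rigorous results at fixed $c$ have mainly concerned existence in the case
$k=\lfloor c/2\rfloor$. The ferromagnet typically has a nonuniform metastable
state when $c$ is even \cite{lilo} or $c=5$ \cite{cfns}, and for $c=5,8$ this
holds on every large regular graph \cite{lize}. The threshold for gapped states
has been located in the limit of infinite connectivity by Dandi, Gamarnik and
Zdeborov\'a \cite{dgz}, who allow a small fraction of unstable spins, and on
dense random graphs by Minzer, Sah and Sawhney \cite{mss}. Both works develop
the second moment calculation of Gamarnik and Li \cite{gali}, and both rest on a
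Gaussian inequality which is checked by computer.

Here $c$ stays fixed as $N\to\infty$, and every spin must obey its constraint.
For $c\ge3$ and $1\le k\le c-1$ put
\begin{equation}\label{Sigma}
\begin{gathered}
\Sigma=\ln2+\omega,\qquad
\omega=\max_{|u|\le1}\Big[\ln B(u)-\frac c2\ln(1+u^2)\Big],\\
B(u)=\sum_{i=0}^k\binom ci\Big(\frac{1-u}2\Big)^i\Big(\frac{1+u}2\Big)^{c-i}.
\end{gathered}
\end{equation}
This is the belief propagation entropy at the spin symmetric fixed point, and
for $k=\lfloor c/2\rfloor$ it is the complexity of \cite{dean}. Let $\Nms$ be
the number of states. We prove the following for each of the three models.
\begin{itemize}
\item[(I)] Let $c$ and $k$ be arbitrary. If $\Sigma>0$, which is always so for
$k\ge\lfloor c/2\rfloor$, then $\langle\Nms\rangle e^{-N\Sigma}$ tends to the
positive constant given in (\ref{mean}). If $\Sigma<0$, then with probability
tending to one there are no states, apart from the two uniform states of the
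ferromagnet.
\item[(II)] There is a constant $c_0$ such that, for all $c\ge c_0$ and all $k$
with $\Sigma>0$, the ratio $\Nms/\langle\Nms\rangle$ converges in law to the
almost surely positive variable (\ref{W}). In particular $\ln\Nms-N\Sigma$ is
bounded in probability. All but a vanishing fraction of the states have
vanishing magnetisation.
\end{itemize}
Statement (I) proves the equality of complexities found in \cite{ld} at every
connectivity, and extends it to gapped states. Statement (II) makes it a
property of typical samples, right up to the point where the states disappear.
We do not obtain a value for $c_0$, and we make no claim about pairs $(c,k)$
with $\Sigma$ exactly zero, should there be any. Section 2 proves (I). Section 3
reduces (II) to a condition on pairs of states, which is verified in section 4.
No computer calculation is used.

\section{Analysis}

The Hamiltonian is $H=-\sum_{(ij)}J_{ij}S_iS_j$, where the sum runs over the
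bonds of a uniformly chosen simple $c$-regular graph and $cN$ is even. The
couplings $J_{ij}=\pm1$ are independent with mean $\eta$, and $\eta=1,0,-1$ give
the ferromagnet, the spin glass and the antiferromagnet. We count
\begin{equation}
\Nms={\rm Tr}\prod_{i=1}^N\theta\Big(\sum_{j\sim i}J_{ij}S_iS_j-(c-2k)\Big),
\qquad\theta(0)=1 .
\end{equation}
Throughout, $n=c-1$, $\Ent$ denotes Shannon entropy, and $A\subset\{\pm1\}^c$ is
the set of vectors with at most $k$ negative entries. Thus $B(u)$ is the
probability of $A$ for independent entries of mean $u$.

Let $F_l(z)=\sum_{i\le l}\binom niz^i$ and $F=F_k+zF_{k-1}$, so that
$F'=cF_{k-1}$. With $z=(1-u)/(1+u)$ we have
$B(u)(1+u^2)^{-c/2}=F(z)[2(1+z^2)]^{-c/2}$. The derivative in $z$ has the sign
of $F_{k-1}/F_k-z$, and $F_{k-1}/F_k$ decreases strictly from $1$. The maximum
in (\ref{Sigma}) is therefore attained at a single point $u_0\in(0,1)$. From now
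on $z$ denotes the corresponding root of
\begin{equation}\label{fix}
z=F_{k-1}(z)/F_k(z).
\end{equation}
Since $e^\Sigma>2B(0)$, we have $\Sigma>0$ whenever $k\ge n/2$.

We build the graph by giving each site $c$ half-bonds and pairing them
uniformly, and write $\langle\cdot\rangle_0$ for the resulting disorder average.
The average $\langle\cdot\rangle$ is recovered by conditioning on the absence of
loops of length one or two, an event whose probability has a positive limit
\cite{jan}. Give each half-bond a label $\sigma=(S,x)$, where $S$ is the spin of
its site and $x=JSS'$ is the value of its bond. The $c$ labels at a site form a
star, which is allowed if they share $S$ and their $x$'s lie in $A$. Two labels
are paired with weight
\[
w(\sigma,\sigma')=\delta_{xx'}\,(1+\eta xSS')/2,
\]
which is the probability that the coupling has the required value.

Fix the empirical law $\pi$ of the labels. The mean number of states with this
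law is $\mathcal V\mathcal E/\mathcal M$. Here $\mathcal M$ counts all
labellings of the half-bonds with law $\pi$, $\mathcal V$ counts those whose
stars are allowed, and $\mathcal E$ is the sum over all of them of $\prod w$
along a fixed pairing. By Stirling's formula this mean is at most
$N^{O(1)}e^{NR(\pi)}$, where
\begin{equation}\label{R}
R(\pi)=\max_\nu\Ent(\nu)+\frac c2\max_e\Big[\Ent(e)+\sum e\ln w\Big]
-c\,\Ent(\pi).
\end{equation}
The maxima are over symmetric laws $\nu$ on allowed stars and $e$ on pairs of
labels, both with marginal $\pi$. The function $R$ is upper semicontinuous.

The candidate maximiser is as follows. In $\nu_0$ the spin is uniform and a
vector of $A$ with $i$ negative entries has probability $z^i/F(z)$. By
(\ref{fix}), its marginal $\pi_0$ has $x=-1$ with probability $p=z^2/(1+z^2)$.
In $e_0$ one draws $(S,x)$ from $\pi_0$ and an independent coupling $J$, and the
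second label is $(JxS,x)$. Substitution gives $R(\pi_0)=\Sigma$.

We shall use one inequality twice. Let $\nu$ be a symmetric law on a set
$\mathcal A$ of $c$-tuples, with marginal $\pi$, and let $\mu_*$ be a law which
is positive on the support of $\pi$. Gibbs' inequality gives
$\Ent(\nu)\le\ln\mu^{\otimes c}(\mathcal A)-c\sum\pi\ln\mu$ for any law $\mu$.
The choice $\mu\propto\sqrt{\pi\mu_*}$ turns this into
\begin{equation}\label{gibbs}
\Ent(\nu)-\frac c2\Ent(\pi)+\frac c2\sum\pi\ln\mu_*
\le\ln\mu^{\otimes c}(\mathcal A)-\frac c2\ln\sum\frac{\mu^2}{\mu_*}.
\end{equation}

For the spin glass the bracket in (\ref{R}) is at most
$\Ent(\pi)+\Ent(S)-\ln2$. Applying (\ref{gibbs}) at fixed $S$, with $\mu_*$
uniform, gives $R\le\Ent(S)+\omega\le\Sigma$. Equality holds only at $\pi_0$.

For $\eta=\pm1$ a label determines its partner, so
$R=\max_\nu\Ent(\nu)-\frac c2\Ent(\pi)$. Consider the ferromagnet, and let
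$e_{++}$, $e_{--}$ and $e_{+-}=e_{-+}$ be the law of the two spins on a bond.
There are numbers $a_\pm,b_\pm\ge0$ and $s>0$ with
\begin{equation}\label{ab}
a_\pm^2=s^2e_{\pm\pm},\qquad b_+b_-=s^2e_{+-},\qquad a_++b_+=a_-+b_-=1 .
\end{equation}
To find them, take $s=1$, solve for $b_\pm$ from their product and from
$b_+-b_-=a_--a_+$, and then rescale. Write $a_\pm=(1+u_\pm)/2$ and
$\ub=(u_++u_-)/2$. The advantage of this normalisation is the identity
\[
s^2=a_+^2+a_-^2+2b_+b_-=1+\ub^2 .
\]
Give the label $(S,+)$ the weight $a_S$ and the label $(S,-)$ the weight $b_S$.
The allowed stars then have total weight $B(u_+)+B(u_-)$, and the mean logarithm
of a label's weight is $\ln s-\Ent(\pi)/2$. Gibbs' inequality yields
\begin{equation}\label{Theta}
R(\pi)\le\ln\Theta,\qquad\Theta=\frac{Y}{(1+\ub^2)^{c/2}},\qquad
Y=B(u_+)+B(u_-).
\end{equation}
For the antiferromagnet one exchanges $a$ and $b$ in the first two relations of
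(\ref{ab}) and reaches the same bound. In both cases $(u_+,u_-)$ determines
$\pi$.

We claim that \emph{every global maximum of $\Theta$ on $[-1,1]^2$ is either
$(u_0,u_0)$, where $\Theta=e^\Sigma$, or $\pm(1,-1)$, where $\Theta=1$.} The
derivative $f=B'$ is proportional to $(1-u)^k(1+u)^{n-k}$ and has its peak at
$u_*=1-2k/n$. By symmetry take $u_\pm=\ub\pm\Delta$ with $\Delta\ge0$. There are
four cases.

(a) Suppose $\ub\ge\max(u_*,0)$. Then $k/(1-\ub)\ge(n-k)/(1+\ub)$, and comparing
power series term by term shows that
\[
\frac12\ln\frac{f(\ub-\Delta)}{f(\ub+\Delta)}
=k\artanh\frac\Delta{1-\ub}-(n-k)\artanh\frac\Delta{1+\ub}\ge0,
\]
strictly if $\ub,\Delta>0$. Hence $Y\le2B(\ub)$ and $\Theta\le e^\Sigma$, with
equality in the latter only at $(u_0,u_0)$.

(b) Suppose $u_*\le0$ and $\ub<0$. As $B$ is increasing, case (a) gives
$Y\le B(u_+)+B(-u_+)\le2B(0)<e^\Sigma$.

(c) Suppose $u_*>0$ and $\ub\le0$. Then $c-k\ge k+2$. Again
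$Y\le B(u_+)+B(-u_+)$, and the right side is the probability that a binomial
variable does not lie strictly between $k$ and $c-k$. So $\Theta\le1$, with
equality only at $(1,-1)$.

(d) Suppose a global maximum has $0<\ub<u_*$. The derivative of $Y$ in $\Delta$
is positive for small $\Delta>0$ and negative at $\Delta=1-\ub$. The maximum is
therefore an interior stationary point with $\Delta>0$, so that
\begin{equation}\label{stat}
f(u_+)=f(u_-)=L,\qquad 2L=\frac{c\,\ub\,Y}{1+\ub^2}.
\end{equation}
For $0<l\le L$ let $v_-<u_*<v_+$ be the solutions of $f=l$, and let $v(l)$ be
their midpoint. Case (a) shows that $v<u_*$. From
$f'/f=n(u_*-u)/(1-u^2)$ we get
\[
2n\,l\,\frac{dv}{dl}=\sum_\pm\frac{1-v_\pm^2}{u_*-v_\pm}
=2u_*+2v-\frac{2(u_*-v)(1-u_*^2)}{(u_*-v_-)(v_+-u_*)}\le4v,
\]
because the last denominator is at most $1-u_*^2$. It follows that
$v(l)\ge\ub\,(l/L)^{2/n}$. The sum $B(v_+)+B(v_-)$ tends to $1$ as $l\to0$, and
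its differential is $2l\,dv$. Integration by parts gives
\[
Y-1=2L\ub-2\int_0^Lv\,dl\le\frac{4L\ub}{c+1}.
\]
With (\ref{stat}) this reads $Y(1-\gamma\ub^2)\le1+\ub^2$, where
$\gamma=(c-1)/(c+1)$. In the present case $c\ge4$ and $\ub<(c-3)/(c-1)$, so
\[
\frac1\Theta\ge(1-\gamma\ub^2)\Big(1+\frac{c-2}2\ub^2\Big)
\ge1+\frac{(2c-3)(c-3)}{c^2-1}\,\ub^2>1 .
\]
This contradicts $\max\Theta\ge1$, and the claim is proved.

We can now dispose of $\Sigma<0$. For the antiferromagnet the points $\pm(1,-1)$
have all bonds unsatisfied, which is not allowed. So $\max R<0$ for $\eta=0,-1$,
and Markov's inequality applies. For the ferromagnet these points are the
uniform states. For any $\rho>0$, Markov's inequality then excludes the states
whose minority spins number at least $\rho N$. A nonempty minority of $j$ sites
spans at least $3j/2$ bonds, since $c-k\ge k+2\ge3$. But if $\rho$ is small,
then with probability tending to one every set of $j\le\rho N$ sites spans fewer
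than $3j/2$ bonds \cite{hlw}. This proves the second half of (I).

From now on $\Sigma>0$. Then $\pi_0$ is the unique maximiser of $R$, and by case
(d) we have $u_0\ge u_*$. Let $P_v$ be the conditional expectation operator
between two labels of a star under $\nu_0$. Let
$(P^J\varphi)(S,x)=\varphi(JxS,x)$, and let $P_e$ be the average of $P^J$ over
$J$. Under $\nu_0$ each $x$ has mean $g=1-2p=2u_0/(1+u_0^2)$, and we write
$-\kappa$ for the correlation coefficient of two of them. The number $i$ of
negative entries is not constant, so $n\kappa<1$. Its probabilities obey
$(i+1)\nu_{i+1}=z(c-i)\nu_i$ for $i<k$. Summing against $k-i$ shows that
$i(k+1-i)$ and $z(c-i)(k-i)$ have the same mean. The means of $i$ and $i(i-1)$
are $cp$ and $cn[p^2-\kappa p(1-p)]$, and hence
\begin{equation}\label{kappa}
\kappa=\frac{1-z}{z(1+z)}\Big[\frac kn(1+z^2)-z^2\Big].
\end{equation}
Now $P_vx=g-\kappa(x-g)$. So $P^JP_v$ has the eigenvalues $1,-\kappa$ on the
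span of $1,x$, and the eigenvalues $J\lambda_\pm$ on the span of $S,Sx$, where
\begin{equation}\label{lambda}
\lambda_\pm^2-g(1+\kappa)\lambda_\pm+\kappa=0 .
\end{equation}

The inequality $u_0\ge u_*$ says that $k/n\ge z/(1+z)$. By (\ref{kappa}) this is
equivalent to $\kappa\ge u_0^2$, and so gives $g(1+\kappa)\le2\sqrt\kappa$.
Therefore
\begin{equation}\label{KS}
|\lambda_\pm|^2=\kappa<1/n ,
\end{equation}
and the $\lambda_\pm$ are nonreal unless $u_0=u_*$, when both equal $u_*>0$. In
that case $n\lambda_\pm=1$ would force $n=2k+1$ and $z=k/(k+1)$. The terms of
$F_k(z)$ would then be strictly increasing, and (\ref{fix}) would give
$1-z>1/(k+1)$, a contradiction. Thus, on functions of mean zero,
\begin{equation}\label{D}
D=\det(1-nP_eP_v)=(1+n\kappa)(1-n\eta\lambda_+)(1-n\eta\lambda_-)\ne0 .
\end{equation}

The sum over $\pi$ near $\pi_0$ is done by Laplace's method, in the manner of
\cite{mota}. Let $p_v$, $p_e$ and $p_0$ be the probabilities of the empirical
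law $\pi$ for, respectively, $N$ independent stars of law $\nu_0$, $cN/2$
independent bonds of law $e_0$, and $cN$ independent labels of law $\pi_0$. The
powers of $z$ cancel, leaving the exact identity
\begin{equation}\label{ppp}
\mathcal V\mathcal E/\mathcal M=e^{N\Sigma}\,p_vp_e/p_0 .
\end{equation}
Write $\pi=\pi_0(1+\xi/\sqrt{cN})$, with $\xi\in L^2(\pi_0)$ of mean zero. The
three covariances of $\xi$ are $C_v=1+nP_v$, $C_e=1+P_e$ and $1$. Only $\xi$ in
the range of $C_e$ can occur, and there the quadratic part of $N(\Sigma-R)$ is
$\frac12(\xi,Q\xi)$ with $Q=C_v^{-1}+C_e^{-1}-1$. The determinant of this form
relative to $C_e^{-1}$ is
\[
\det\big[1+C_e(C_v^{-1}-1)\big]=D/\det C_v .
\]
The form is nonnegative because $\pi_0$ is a maximum, and so by (\ref{D}) it is
positive definite. The local limit theorem, applied to exponential tilts of the
three laws, now bounds the terms near $\pi_0$ by a summable Gaussian. We may
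therefore restrict to bounded $\xi$.

There $p_v/p_0$ is asymptotic to
$(\det C_v)^{-1/2}\exp[-\frac12(\xi,(C_v^{-1}-1)\xi)]$ times a lattice factor.
Since $k\ge1$, the only lattice condition imposed by the stars is that the
number of labels of each spin be divisible by $c$. The factor is the indicator
of this condition times its index. Under $e_0$ every pair of spins has positive
probability, so every nontrivial character of the residues has exponentially
small mean, even after multiplication by a fixed Fourier mode of $\xi$. The
lattice factor thus averages to one. Integrating against the Gaussian limit of
$p_e$ gives
\begin{equation}\label{mean0}
\langle\Nms\rangle_0\sim D^{-1/2}e^{N\Sigma}.
\end{equation}

Finally we need the short loops. Let $X_{l\epsilon}$ count the loops of length
$l$ whose couplings have product $\epsilon=\pm1$. These counts converge to
independent Poisson variables \cite{jan}, with means
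\[
\Lambda_{l\epsilon}=n^l(1+\epsilon\eta^l)/(4l).
\]
Now weight the sample by $\Nms$ and choose a state uniformly. Apart from
exponentially rare events, the empirical laws of the stars and bonds are
arbitrarily close to $\nu_0$ and $e_0$. Two given half-bonds are then joined
with probability asymptotic to
$e_0(\sigma,\sigma')/[cN\pi_0(\sigma)\pi_0(\sigma')]$, and these probabilities
multiply over any fixed number of disjoint pairs. Summing over the labels round
a loop multiplies its unweighted mean count by
\begin{equation}\label{delta}
{\rm tr}\prod_{j=1}^l\big(P^{J_j}P_v\big)=1+\delta_{l\epsilon},\qquad
\delta_{l\epsilon}=(-\kappa)^l+\epsilon(\lambda_+^l+\lambda_-^l).
\end{equation}
Disjoint loops factorise. Overlapping loops have more bonds than sites and
contribute $O(1/N)$. So the weighted joint factorial moments tend to those of
independent Poisson variables with means
$\Lambda_{l\epsilon}(1+\delta_{l\epsilon})$. Comparing the weighted and
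unweighted probabilities that the graph is simple, we obtain
\begin{equation}\label{mean}
\langle\Nms\rangle\sim D^{-1/2}
\exp\Big(-\sum_{l\le2}\sum_\epsilon\Lambda_{l\epsilon}\delta_{l\epsilon}\Big)\,
e^{N\Sigma},
\end{equation}
which completes the proof of (I).

In the case $c=3$, $k=1$ solved in \cite{ld} we have $z=1/2$, $g=3/5$,
$\kappa=1/4$ and $\Sigma=\frac12\ln\frac85$. The ratio of the ferromagnetic mean
to the spin glass mean then tends to $\sqrt2\,e^{-13/16}$.

\section{Metastable states of fixed overlap}

Let $Z$ count the states whose magnetisation per site is at most $N^{-1/3}$ in
absolute value. By section 2, $\langle Z\rangle_0\sim\langle\Nms\rangle_0$, and
(\ref{delta}) also holds under the weight $Z$. To compute
$\langle Z^2\rangle_0$ we use labels $(S,\tilde S,x,\tilde x)$ describing two
states. A pair of labels has weight equal to the probability of a coupling
compatible with both states. Formula (\ref{R}) defines the corresponding rate
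$R_2$. By semicontinuity we need only maximise it with both magnetisations zero.
The spins then have the law $\mu_q(S,\tilde S)=(1+qS\tilde S)/4$, where $q$ is
the overlap. Put
\[
\alpha=\frac{1+q}2,\qquad\beta=\frac{1-q}2,\qquad
I(q)=\alpha\ln2\alpha+\beta\ln2\beta\ge\frac{q^2}2,
\]
and define
\begin{equation}\label{omega2}
\omega_2(q)=\max_\mu\Big[\ln\mu^{\otimes c}(A\times A)
-\frac c2\ln\sum_{x,\tilde x}\frac{\mu(x,\tilde x)^2}{\mu_q(x,\tilde x)}\Big],
\end{equation}
the maximum being over laws carried by the support of $\mu_q$.

A bond is specified by one of its labels and by its coupling, and $w$ is the
probability of that coupling. The bracket in (\ref{R}) is therefore at most
$\Ent(\pi)$, and $R_2\le\max_\nu\Ent(\nu)-\frac c2\Ent(\pi)$. Condition on
$(S,\tilde S)$ and apply (\ref{gibbs}) with $\mu_*=\mu_{qS\tilde S}$. The
product $S\tilde Sx\tilde x$ equals $S'\tilde S'$ at the far end of the bond,
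and that end also has the law $\mu_q$. Hence the average of $\ln\mu_*$ is
$-\Ent(\mu_q)$. Since $\Ent(\mu_q)=2\ln2-I(q)$, we find for all three models
\begin{equation}\label{Gc}
R_2\le2\Sigma+G_c(q),\qquad
G_c(q)=\alpha\,\omega_2(q)+\beta\,\omega_2(-q)-2\omega-I(q).
\end{equation}
A term with zero coefficient is omitted. The function $G_c$ is even.

Suppose that the following condition holds.
\begin{itemize}
\item[(C)] $G_c(q)<0$ for $0<q\le1$, and at $q=0$ the only maximiser in
(\ref{omega2}) is $\mu=(1+u_0x)(1+u_0\tilde x)/4$.
\end{itemize}
Then $G_c(0)=0$. As $\mu\propto\sqrt{\pi\mu_*}$ in (\ref{gibbs}), the only
maximiser of $R_2$ at zero magnetisations is $\pi_0\otimes\pi_0$.

The identity (\ref{ppp}) and the lattice argument carry over to pairs. The
exponent becomes $2N\Sigma$, and the two operators become $P_v\otimes P_v$ and
the average of $P^J\otimes P^J$. The functions of mean zero split into three
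orthogonal invariant subspaces: functions of the first label, functions of the
second label, and the span of products of one of each. On each of the first two,
the form $Q$ is that of section 2 and the determinant is $D$. A perturbation in
the third leaves both magnetisations zero, so $Q$ is nonnegative there by (C).
The product of the two operators acts on the third subspace with the eigenvalues
\[
\kappa^2,\qquad-\eta\kappa\lambda_\pm\ \ (\mbox{twice each}),\qquad
\lambda_\pm^2,\qquad\lambda_+\lambda_-\ \ (\mbox{twice}).
\]
By (\ref{KS}) each of these eigenvalues $\tau$ has $n|\tau|<1$. So $Q$ is
positive definite on the whole space, and Laplace's method gives
\begin{equation}\label{second}
\frac{\langle Z^2\rangle_0}{\langle Z\rangle_0^2}\to
\prod_\tau(1-n\tau)^{-1/2}
=\exp\Big(\sum_{l\ge1}\frac{n^l}{2l}\sum_\tau\tau^l\Big)
=\exp\Big(\sum_{l,\epsilon}\Lambda_{l\epsilon}\delta_{l\epsilon}^2\Big)<\infty .
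\end{equation}

We now use the small subgraph conditioning method of Robinson and Wormald
\cite{rw}, in the form of Theorem 1 of Janson \cite{jan}. It concerns a variable
$Z\ge0$ and counts $X_j$ which tend to independent Poisson variables of means
$\Lambda_j$. Suppose that under the weight $Z$ the counts tend to independent
Poisson variables of means $\Lambda_j(1+\delta_j)$, and that
$\langle Z^2\rangle_0/\langle Z\rangle_0^2\to
\exp\sum\Lambda_j\delta_j^2<\infty$. Then $Z/\langle Z\rangle_0$ converges in
law, jointly with the counts, to
$\prod(1+\delta_j)^{X_j}e^{-\Lambda_j\delta_j}$. This limit is almost surely
positive unless $X_j>0$ for some $j$ with $\delta_j=-1$.

The hypotheses are (\ref{delta}) and (\ref{second}). Conditioning on a simple
graph and using (\ref{mean}), we conclude that
\begin{equation}\label{W}
\frac{\Nms}{\langle\Nms\rangle}\longrightarrow
W=\prod_{l\ge3}\prod_{\epsilon=\pm1}
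(1+\delta_{l\epsilon})^{X_{l\epsilon}}\,
e^{-\Lambda_{l\epsilon}\delta_{l\epsilon}}
\end{equation}
in law, where the $X_{l\epsilon}$ are now independent Poisson variables of means
$\Lambda_{l\epsilon}$. For $l\ge3$ we have
$|\delta_{l\epsilon}|\le\kappa^3+2\kappa^{3/2}<1$, since $\kappa<1/2$. So $W>0$
almost surely. By Markov's inequality the states with $\pi$ outside any
neighbourhood of $\pi_0$ form a vanishing fraction of the total. Almost all
states therefore have magnetisation $o(1)$ and energy $-cg/2+o(1)$ per site.
Thus (C) implies (II).

\section{Metastable states at large connectivity}

It remains to prove (C) for large $c$, uniformly in $k$. Take any sequence of
pairs $(c,k)$ with $c\to\infty$ and $\Sigma>0$. Passing to a subsequence, we may
assume that $(c-2k)/\sqrt c\to h\in[-\infty,\infty]$. It is enough to show that
(C) holds eventually along this subsequence.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
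Let $\Phi_2(a;q)$ be the probability that two standard normal variables $X,X'$
of correlation $q$ are both below $a$. We write
\[
r=\phi(a)/\Phi(a),\qquad y=a+r,\qquad b=ar,\qquad K=-r'=ry=r^2+b .
\]
It is known that $0<K<1$ and that $K$ is decreasing \cite{samp}. Hence $y$ is
increasing, and $K\le2/\pi$ for $a\ge0$.

For finite $h$, the central limit theorem with $u=(a+h)/\sqrt c$ in
(\ref{Sigma}) gives
\[
\Sigma\to\Sigma_\infty(h)=\ln2+\max_a\Big[\ln\Phi(a)-\frac{(a+h)^2}2\Big].
\]
The maximiser $a_0$ solves $r(a_0)=a_0+h$ and decreases with $h$. Let $h_1$ be
the value of $h$ for which $a_0=0.275$. At this point, to five decimals,
\begin{equation}\label{nums}
\begin{gathered}
\Phi=0.60834,\qquad r^2=0.39873,\qquad b=0.17365,\qquad K=0.57238,\\
h_1=0.35645,\qquad\Sigma_\infty(h_1)=-0.00324 .
\end{gathered}
\end{equation}
Since $\Sigma$ increases with $k$ and is positive along our sequence, we must
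have $h\le h_1$.

We first find the limit of $\omega_2$. Let $q$ lie in a compact subset of
$(-1,1)$. Let $\mu$ give $x$, $\tilde x$ and $x\tilde x$ the means
$U/\sqrt c$, $\tilde U/\sqrt c$ and $q+V/\sqrt c$. Then
\begin{equation}\label{chi}
\sum\frac{\mu^2}{\mu_q}=1+\frac1c\Big[\frac{(U+\tilde U)^2}{2(1+q)}
+\frac{(U-\tilde U)^2}{2(1-q)}+\frac{V^2}{1-q^2}\Big].
\end{equation}
The probability $\mu^{\otimes c}(A\times A)$ tends to the probability that
$X\le U-h$ and $X'\le\tilde U-h$. It is at most one and its limit at the origin
is positive, so by (\ref{chi}) the maximisers $(U,\tilde U,V)$ stay bounded.

This convergence holds with all derivatives. Indeed, expand the indicator of $A$
in monomials of the $x$'s. The vector of coefficients has norm at most one, and
so
\[
|\mu^{\otimes c}(A\times A)|\le
\left\|\begin{pmatrix}1&\tilde U/\sqrt c\\
U/\sqrt c&q+V/\sqrt c\end{pmatrix}\right\|^c=\big(1+O(1/c)\big)^c .
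\]
The bound is locally uniform for complex $U,\tilde U,V$ and complex $q$ with
$|q|<1$, and Vitali's theorem applies.

The limiting probability is log-concave in $(U,\tilde U)$ by Pr\'ekopa's theorem
\cite{prek}. The limit of the bracket in (\ref{omega2}) therefore has a negative
definite Hessian, and by symmetry its maximum has $V=0$ and $U=\tilde U$. For
large $c$ the bracket itself is strictly concave on any fixed ball. At $q=0$ the
product law in (C) is a stationary point by (\ref{fix}), and $\sqrt c\,u_0$ is
bounded. This proves the second part of (C). By the implicit function theorem,
$G_c$ converges with two derivatives on compact subsets of $(-1,1)$ to
\begin{equation}\label{G}
\begin{gathered}
G(q)=\LL(q)+\LL(-q)-2\LL(0)-I(q),\\
\LL(q)=\max_a\Big[\frac{1+q}2\ln\Phi_2(a;q)-\frac{(a+h)^2}2\Big].
\end{gathered}
\end{equation}
For $h=-\infty$ the same argument applies, with $\LL=0$ and $\Sigma\to\ln2$.

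Up to normalisation, (\ref{G}) is the function examined by computer in
\cite{mss} for $h$ very near the zero of $\Sigma_\infty$; see also
\cite{gali,dgz}. We need it on a whole half-line, and we shall show that
\begin{equation}\label{key}
G(q)\le-0.004\,q^2\qquad\mbox{for }h\le h_1,\quad|q|<1 .
\end{equation}
This is immediate for $h=-\infty$. For finite $h$ we show that $G$ increases
with $h$, and then estimate it at $h_1$.

Define $\Gamma=\Phi_2/\Phi^2$ and
$M(a,q)=\frac{1+q}2\,\partial_a\ln\Phi_2=r\,\Omega(q)$. Plackett's identity
\cite{plack} says that $\partial_q\Phi_2$ is the density of $(X,X')$ at $(a,a)$.
Together with differentiation in $a$ it gives
\begin{equation}\label{GO}
\Gamma(q)=1+r^2\int_0^q\frac{e^{a^2s/(1+s)}}{\sqrt{1-s^2}}\,ds,\qquad
\Omega(q)=\frac{1+q}{\Gamma(q)\,\Phi(a)}\,
\Phi\Big(a\sqrt{\tfrac{1-q}{1+q}}\Big).
\end{equation}
By log-concavity $M$ decreases with $a$. Gaussian integration by parts shows
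that $-M$ is the mean of $X$ given $X,X'\le a$. The probability of $X'\le a$ is
monotone in $X$, so $\Omega(-q)\le1\le\Omega(q)$ for $q>0$.

Let $a\ge0$. For either sign of $q$ we have $\Gamma\ge1+r^2\arcsin q>0$. Bound
the last factor of (\ref{GO}) by the tangent to $\Phi$ at $a$, and use
$\sqrt{1-q^2}\le1-q^2/2$. This gives the first inequality in
\begin{equation}\label{Om}
\Omega(q)\le\frac{1+(1-b)q-bq^2/2}{1+r^2\arcsin q}\le1+(1-K)q .
\end{equation}
For $q>0$ the second follows from $\arcsin q\ge q$. For $q=-\sin\vartheta<0$,
multiplying out shows that it follows from
$1/\sin\vartheta-1/\vartheta\le1-K$. The left side is increasing and equals
$1-2/\pi$ at $\pi/2$, so this holds.

Next, the function $\psi(a)=r(1-K)/(1+K)$ decreases for $a\ge0.1$. Since
$K'=r(1-K)-Ky$, this amounts to
\begin{equation}\label{mills}
y^2\,\frac{K^2+2K-1}{2K(1-K)}\le1 .
\end{equation}
The fraction increases with $K$. On an interval it is thus enough to take $K$ at
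the left end and $y$ at the right end. The following values, rounded upwards,
establish (\ref{mills}) on $[0.1,1]$. For $a\ge1$ the fraction is negative.
\[
\begin{array}{c|ccccc}
a&0.1&0.2&0.35&0.6&1\\\hline
K&0.615&0.591&0.554&0.487&0.371\\
y&0.836&0.876&0.940&1.060&1.288
\end{array}
\]

The maximiser $a_q$ in (\ref{G}) solves $M(a,q)=a+h$. Put $\Delta=q\psi(a_0)$
and $a=a_0+\Delta$. For $h\le h_1$ we have $a_0\ge0.275$ and
$\psi(a_0)\le\psi(0.275)<0.175$, so $a\ge0.1$. Convexity of $r$ gives
$r(a)\le r(a_0)-K(a)\Delta$, and monotonicity of $\psi$ gives
$q\psi(a)\le\Delta$ for either sign of $q$. By (\ref{Om}),
\[
M(a,q)\le r(a)+q\psi(a)\,[1+K(a)]\le r(a_0)+\Delta=a+h .
\]
Hence $a_q\le a_0+q\psi(a_0)$, and $\partial G/\partial h=2a_0-a_q-a_{-q}\ge0$.
It remains to prove (\ref{key}) for $q>0$ and $h=h_1$. We set $a=0.275$ and use
the values (\ref{nums}).

Replacing $\ln\Phi_2$ in (\ref{G}) by its tangent at $a$, and using $a+h=r$, we
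obtain
\begin{equation}\label{tan}
\LL(q)\le\frac{1+q}2\ln\Phi_2(a;q)-\frac{r^2}2+\frac{r^2}2[\Omega(q)-1]^2 .
\end{equation}

Suppose first that $q\le1/2$. Using (\ref{tan}) at $\pm q$ gives
\begin{equation}\label{small}
G\le-\frac{q^2}2+\alpha\ln\Gamma(q)+\beta\ln\Gamma(-q)
+\frac{r^2}2\sum_\pm[\Omega(\pm q)-1]^2 .
\end{equation}
Let $\Gamma_e$ and $\Gamma_o$ be the even and odd parts of $\Gamma$, and put
$\chi=a^2s/(1-s^2)$. The integrals for $\Gamma_e-1$ and $\Gamma_o$ are those of
(\ref{GO}) with the exponential replaced by $e^{-s\chi}\sinh\chi$ and
$e^{-s\chi}\cosh\chi$. As $\chi\le2s$, we have
$\cosh\chi\le e^{\chi^2/2}\le e^{s\chi}$, so these are at most $\chi$ and $1$.
Therefore
\[
0\le\Gamma_e-1\le b^2\big[(1-q^2)^{-1/2}-1\big]\le0.019\,q^2,\qquad
0\le\Gamma_o\le r^2\arcsin q\le0.418\,q .
\]
With $t=\Gamma_o/\Gamma_e\le0.418\,q$, the two logarithmic terms of
(\ref{small}) equal $\ln\Gamma_e+q\artanh t+\frac12\ln(1-t^2)$. This increases
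with $t$ on $[0,q]$, and so is at most
$(0.019+0.4243-0.0873)q^2=0.356\,q^2$.

By (\ref{Om}), $\Omega(q)-1\le0.428\,q/(1+0.398\,q)$. In $\Gamma(-q)$ the
integrand has size at least $\exp(-2a^2s+s^2/2)\ge e^{-2a^4}$, so
$\Gamma(-q)\le1-0.394\,q$. Since $\Omega(-q)\ge(1-q)/\Gamma(-q)$, we get
$1-\Omega(-q)\le0.606\,q/(1-0.394\,q)$. The function
\[
\Big(\frac{0.428}{1+0.398\,q}\Big)^2+\Big(\frac{0.606}{1-0.394\,q}\Big)^2
\]
is convex and is below $0.7$ at $q=0$ and at $q=1/2$. The last term of
(\ref{small}) is thus at most $0.14\,q^2$. This proves (\ref{key}) for
$q\le1/2$.

Suppose now that $1/2\le q<1$, and write $\beta=\sin^2\vartheta$ with
$0<\vartheta\le\pi/6$. Then $\Phi_2(0;-q)=\vartheta/\pi$ and
$M(0,-q)=\sqrt{\pi/2}\,\beta/\vartheta<0.6$. For $a'\ge0$, concavity gives
\[
\beta\ln\Phi_2(a';-q)\le\beta\ln(\vartheta/\pi)+0.6\,a' .
\]
For $a'\le0$, translating the quadrant to the origin gives
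\[
\beta\ln\Phi_2(a';-q)\le\beta\ln(\vartheta/\pi)-a'^2/2 .
\]
Subtract $(a'+h)^2/2$ and maximise. Since $(0.6-h_1)^2<h_1^2/2$, both cases lead
to
\begin{equation}\label{Lminus}
\LL(-q)\le\beta\ln(\vartheta/\pi)-h_1^2/4 .
\end{equation}
For $\LL(q)$ we use (\ref{tan}), noting from (\ref{Om}) that
\[
\Omega(q)-1\le\frac{(1-K)q-bq^2/2}{1+r^2q}\le\frac14 .
\]
Integrating Plackett's identity down from $q=1$ also gives
\[
\Phi_2(a;q)+\frac\vartheta\pi
=\Phi(a)+\frac1\pi\int_0^\vartheta\big(1-e^{-a^2/(2\cos^2s)}\big)\,ds
\le\Phi(a)+\frac{a^2\tan\vartheta}{2\pi}.
\]
Concavity of the logarithm implies
$\alpha\ln s+\beta\ln t-I(q)\le\ln\frac{s+t}2$ for $s,t>0$. Take
$s=\Phi_2(a;q)$ and $t=\vartheta/\pi$, and add (\ref{tan}) and (\ref{Lminus}).
The result is
\begin{align*}
G&\le\frac{a^2}{2\pi\sqrt3\,\Phi(a)}-\Sigma_\infty(h_1)+\frac{r^2}{32}
-\frac{h_1^2}4\\
&\le0.0115+0.0033+0.0125-0.0317<-0.004 .
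\end{align*}
This completes the proof of (\ref{key}).

We return to finite $c$. The function $G_c$ is even and vanishes at $0$, and
(\ref{key}) gives $G''(0)<0$. Convergence with two derivatives therefore shows
that, for any $\beta_0>0$, eventually $G_c<0$ on $0<q\le1-2\beta_0$.

Only the overlaps near one remain. Here $\Sigma$ may be arbitrarily small, so we
need a bound with no additive error. By (\ref{chi}),
$\sum\mu^2/\mu_q\ge1+U^2/c$, and so $\omega_2\le\omega\le0$. This is also true
at $q=1$, where $G_c=-\Sigma$. As $\omega>-\ln2$ and
$\ln2-I(q)\le\beta\ln(e/\beta)$, we have
\begin{equation}\label{near1}
G_c(q)\le-\Sigma+\beta\big[\ln(2e/\beta)+\omega_2(-q)\big].
\end{equation}
If $h\le0$ then $\Sigma$ has a positive limit, and the right side is negative
for $\beta\le\beta_0$ once $\beta_0$ is small.

If $h>0$, put $\zeta=1-2k/c$, so that $c\zeta^2\to h^2$. The Cauchy--Schwarz
inequality gives $\omega_2(-q)\le\frac12\ln\mu_{-q}^{\otimes c}(A\times A)$.
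Under $\mu_{-q}$ the variable $(x+\tilde x)/2$ takes each of the values $\pm1$
with probability $\beta/2$, and on $A\times A$ its sum is at least $c\zeta$.
Chernoff's bound with $\sinh s=\zeta/\beta$ yields
\[
\omega_2(-q)\le-\frac c2\big[s\zeta-\beta(\cosh s-1)\big]
\le-\frac{c\zeta}4\arsinh\frac\zeta\beta ,
\]
because $\beta(\cosh s-1)=\zeta\tanh(s/2)\le\zeta s/2$. For large $c$ the
absolute value of the right side is at least
\[
\frac{h^2}{9\beta}\quad(\beta\ge\zeta),\qquad
\frac{c\zeta}8\quad(\zeta^2\le\beta\le\zeta),\qquad
\frac{c\zeta}8\ln\frac1\beta\quad(\beta\le\zeta^2).
\]
Since $c\zeta\sim h\sqrt c$, each of these exceeds $\ln(2e/\beta)$ in its range,
provided that $\beta\le\beta_0(h)$ and $c$ is large. Then (\ref{near1}) gives
$G_c\le-\Sigma<0$. This proves (C), and with it (II).

\section{Conclusion}

On random thin graphs the ferromagnet, the antiferromagnet and the $\pm J$ spin
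glass have the same annealed complexity whenever $\Sigma>0$, at every
connectivity and for every gap. At large fixed connectivity this is also the
complexity of a typical sample, and nontrivial states exist if $\Sigma>0$ and
are absent if $\Sigma<0$. The largest attainable gap $c-2k$ is thus read off
from the sign of (\ref{Sigma}). It grows as $h^*\sqrt c$, where
$h^*\approx0.351$ is the zero of $\Sigma_\infty$ found in \cite{bakz,dgz,mss}.
Frustration changes the total number of states only by a factor of order one,
and (\ref{W}) shows how each short loop contributes to it.

For $c<c_0$ we have proved only (I). There are finitely many such pairs $(c,k)$,
and for each of them section 3 reduces (II) to the finite dimensional condition
(C), which we have not verified. Nor have we treated the quenched complexity
away from the dominant energy. In particular our results do not decide whether
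the magnetised low energy branch of \cite{ld} describes typical samples.

\end{document}
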